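\documentclass[10pt]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\proof{\noindent{\bf Proof. }}
\def\fin{{$\hfill\square$}\medskip}
\def\Z{{\mathcal{Z}}}
\def\P{{\mathcal{P}}}
\def\L{{\mathcal{L}}}
\def\H{{\mathcal{H}}}
\def\K{{\mathcal{K}}}
\def\S{{\mathcal{S}}}
\def\F{{\mathbf{F}}}
\def\rz{{\mathbb{R}}}
\def\cz{{\mathbb{C}}}
\def\nz{{\mathbb{N}}}
\def\d{{\rm d}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\eps{{\varepsilon}}
\def\Tr{{\rm Tr}}

\begin{document}
\title{Mean field limit for bosons by Euler's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari and Nier proved that the Wigner measure of a general sequence of bosonic states is transported by the Hartree flow when the pair interaction is bounded. We give an elementary proof of their theorem. The annihilation operator in the Heisenberg picture solves the Hartree equation exactly, and this equation is locally Lipschitz in operator norm, uniformly in the mean field parameter. Euler's scheme therefore approximates the quantum and the classical evolutions by one and the same polynomial, on any bounded time interval. Normal ordering this polynomial completes the proof.
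\end{abstract}

\section{Introduction}
The first derivations of the Hartree equation from the dynamics of many bosons used coherent states \cite{Hep}, \cite{GiVe} or the BBGKY hierarchy \cite{Spo}, \cite{BGM}. For a single condensate, efficient proofs based on Gronwall's lemma are now available \cite{RoSc}, \cite{Pic}. They count the particles outside one given Hartree trajectory.

A general sequence of states is described in the limit by a probability measure on the phase space, its Wigner measure \cite{AmNi1}. Ammari and Nier showed in \cite[Thm.~2.1]{AmNi2} that this measure is carried by the Hartree flow. Their proof, like those of \cite{FGS}, \cite{FKP}, \cite{FKS} and \cite{AFP}, expands the evolved observable in iterated commutators. Each commutator raises the degree of the observable and costs a factor proportional to that degree. One must therefore bound all the iterated brackets, sum the series for short times, identify the sum, and restart. The hierarchy method meets the same loss. The later proofs \cite{AmNi3}, \cite{AmNi4} reach more general states or potentials without such an expansion, but they need the Weyl calculus and compactness arguments, and in \cite{AmNi4} the theory of measure transport.

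\bigskip

In this note we evolve the annihilation operator itself, and the loss does not occur. This operator solves a closed differential equation with a cubic right-hand side, and the only dynamical estimate needed is the textbook error bound for Euler's scheme. There is no series, no hierarchy, no compactness argument and no restriction to short times. The two commutation relations that we use are proved below, and no result of the papers just quoted is needed.

The ingredients have a history. That the Heisenberg field obeys the classical field equation is a standard fact of second quantization, and Lemma~\ref{order} is a weak form of Wick's theorem. The analysis of mean field limits through the Heisenberg equations of macroscopic observables goes back to Hepp and Lieb \cite{HeLi}. Norm approximation of evolved observables by polynomial ones appears in the mean field theory of Duffield and Werner \cite{DuWe}. Closest in spirit is the work of Golse and Paul \cite{GoPa}. By analogy with the classical argument of \cite{BrHe}, \cite{Dob}, they derive a closed equation for a quantum empirical measure, which contains the Hartree equation as a special case, and they apply it to factorized data. The step that I have not found in the literature is to treat the field equation as a Lipschitz differential equation in operator norm, and to reach general states through its Euler polynomials.

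\bigskip

The setting is that of \cite{AmNi2}. Let $\Z$ be a separable complex Hilbert space, with scalar product antilinear on the left. Let $\S_m$ be the orthogonal projection of $\Z^{\otimes m}$ onto the symmetric tensors $\bigvee^m\Z$, and let $\H=\oplus_{m\geq0}\bigvee^m\Z$. For $\eps>0$ the number operator $N$ equals $\eps m$ on $\bigvee^m\Z$. We write $\P_{p,q}(\Z)$ for the space of functions
$$
b(z)=\la z^{\otimes q},\tilde b\,z^{\otimes p}\ra,\qquad \tilde b\in\L({\textstyle\bigvee^p\Z,\bigvee^q\Z}),
$$
and $\P(\Z)$ for the algebraic sum of these spaces. The operator $\tilde b$ is extended by zero to $\Z^{\otimes p}$. The Wick quantization of $b$ vanishes on $\bigvee^m\Z$ for $m<p$, and for $m\geq p$ it is
\begin{equation}\label{wick}
b^{Wick}_{|\bigvee^m\Z}=\eps^{\frac{p+q}2}\,\frac{\sqrt{m!\,(m+q-p)!}}{(m-p)!}\;\S_{m-p+q}\big(\tilde b\otimes 1^{\otimes(m-p)}\big).
\end{equation}

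Fix a self-adjoint operator $A$ on $\Z$ and $Q\in\P_{2,2}(\Z)$ with $\tilde Q=\tilde Q^*$. The quantum evolutions are
$$
U^0_\eps(t)=e^{-i\frac t\eps\d\Gamma(A)},\qquad U_\eps(t)=e^{-i\frac t\eps H_\eps},\qquad H_\eps=\d\Gamma(A)+Q^{Wick},
$$
where $U^0_\eps(t)$ acts as $(e^{-itA})^{\otimes m}$ on $\bigvee^m\Z$. Both commute with $N$. The Hartree flow $\F_t:z\mapsto z_t$ is the continuous global flow on $\Z$ defined by
\begin{equation}\label{hartree}
z_t=e^{-itA}z-i\int_0^te^{-i(t-s)A}\,\partial_{\bar z}Q(z_s)\,ds,\qquad
\partial_{\bar z}Q(z)=2\big(1\otimes\la z|\big)\tilde Q\,z^{\otimes2}.
\end{equation}
We set $b_t=b\circ e^{-itA}$. By \eqref{wick}, $U^0_\eps(t)^*b^{Wick}U^0_\eps(t)=b_t^{Wick}$.

\section{Results}
Let $\eps_n\to0$, let $(\rho_n)$ be a sequence of density matrices on $\H$, and let $\mu$ be a Borel probability measure on $\Z$. Operators tested against $\rho_n$ are taken at $\eps=\eps_n$. The two hypotheses of \cite{AmNi2} are
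\begin{gather*}
\exists\lambda>0,\ \forall k,n\in\nz:\quad \Tr[\rho_nN^k]\leq\lambda^k,\tag{$H0$}\\
\forall b\in\P(\Z):\quad\lim_{n\to\infty}\Tr[\rho_n\,b^{Wick}]=\int_\Z b\,d\mu.\tag{$P$}
\end{gather*}
In that paper $\mu$ is the Wigner measure of $(\rho_n)$. We use nothing about it beyond $(P)$.

\begin{thm}[Ammari--Nier]\label{main}
Assume $(H0)$ and $(P)$. For every $t\in\rz$ and every $b\in\P(\Z)$,
$$
\lim_{n\to\infty}\Tr\big[\rho_n\,U_{\eps_n}(t)^*\,b^{Wick}\,U_{\eps_n}(t)\big]=\int_\Z b\circ\F_t\;d\mu .
$$
\end{thm}
Thus $(P)$ holds at time $t$ with the push-forward of $\mu$ by $\F_t$. We obtain this from a statement of Egorov type (compare \cite{FKP}, \cite{FKS}) in which no state appears.

\begin{prop}\label{egorov}
Let $\lambda,\delta>0$, $t\in\rz$ and $b\in\P(\Z)$, and set $\chi=1_{[0,\lambda]}(N)$. There is $c\in\P(\Z)$, independent of $\eps$, such that
$$
\sup_{|z|^2\leq\lambda}\big|b(\F_t(z))-c(z)\big|\leq\delta
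\qquad\text{and}\qquad
\limsup_{\eps\to0}\big\|\chi\big(U_\eps(t)^*b^{Wick}U_\eps(t)-c^{Wick}\big)\chi\big\|\leq\delta .
$$
\end{prop}

\section{Fields and normal ordering}
The following notation lets us treat a vector of $\Z$ and the annihilation operator at the same time.

\begin{definition}
A \emph{field} on a Hilbert space $\K$ is a bounded operator $u:\K\to\Z\otimes\K$. Put $\K_k=\Z^{\otimes k}\otimes\K$. We also write $u$ for $1\otimes u:\K_k\to\K_{k+1}$, and $u^*$ for its adjoint. A \emph{constant} is an operator $T\in\L(\Z^{\otimes k},\Z^{\otimes l})$, acting as $T\otimes1:\K_k\to\K_l$. A \emph{word} is a composable product of letters $u$, $u^*$ and constants. A \emph{polynomial} is a finite sum of words from $\K_k$ to $\K_l$, and it is \emph{scalar} if $k=l=0$.
\end{definition}
A polynomial is a formal expression, which can be evaluated at any field on any $\K$. Adjoints of polynomials are polynomials, and so is the result of substituting a polynomial from $\K_0$ to $\K_1$ for $u$. Operators on $\K$ act on the last factor of $\K_k$. Three rules follow directly from the definition.
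\begin{itemize}
\item[(a)] $uT=(T\otimes1_\Z)\,u$ and $Tu^*=u^*(T\otimes1_\Z)$ for every constant $T$.
\item[(b)] $W(V^*uV)=V^*W(u)V$ for every word $W$ and every unitary $V$ on $\K$.
\item[(c)] On the ball $\|u\|\leq r$, a word with $d$ letters $u,u^*$ and constants $T_j$ is bounded by $r^d\prod\|T_j\|$ and is Lipschitz with constant $dr^{d-1}\prod\|T_j\|$. These bounds do not depend on $\K$.
\end{itemize}
For $b\in\P_{p,q}(\Z)$ and $s\in\rz$ define the words
$$
b(u)=(u^*)^q\,\tilde b\,u^p:\K\to\K,\qquad X_s(u)=2\,u^*\tilde Q_s\,u^2:\K\to\Z\otimes\K,
$$
and extend $b(u)$ linearly to $b\in\P(\Z)$.

A field on $\K=\cz$ is a vector $z\in\Z$. In this case $b(z)$ has its usual meaning, $X_s(z)=\partial_{\bar z}Q_s(z)$, and
\begin{equation}\label{zz}
zz^*=z^*\sigma z,
\end{equation}
where $\sigma$ exchanges the two factors of $\Z^{\otimes2}$. Indeed both sides send $f\in\Z$ to $\la z,f\ra z$.

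On $\H$ we have the annihilation operator, which vanishes on the vacuum and is given by
$$
a\psi=\sqrt{\eps m}\;\psi\in\Z\otimes{\textstyle\bigvee^{m-1}}\Z\qquad\text{for }\psi\in{\textstyle\bigvee^m}\Z .
$$
Its adjoint is $a^*=\sqrt{\eps m}\,\S_m$ on $\Z\otimes\bigvee^{m-1}\Z$. Although $a$ is unbounded, words in $a$ are defined and obey (a) on vectors with finitely many particles. The identities of this section are understood on such vectors. The range of $a^p$ lies in $\bigvee^p\Z\otimes\H$, so \eqref{wick} says that
\begin{equation}\label{normal}
(a^*)^q\,T\,a^p=b^{Wick}\qquad\text{when}\quad b(z)=\la z^{\otimes q},Tz^{\otimes p}\ra,\quad T\in\L(\Z^{\otimes p},\Z^{\otimes q}).
\end{equation}

\begin{lem}\label{ccr}
We have \ $aa^*=a^*\sigma a+\eps$ \ and \ $a\,Q_s^{Wick}-Q_s^{Wick}a=\eps X_s(a)$.
\end{lem}
\proof
For $T\in\L(\Z^{\otimes2})$ let $T_{jk}$ denote $T$ acting on the factors $j,k$ of $\Z^{\otimes m}$, and put $\sigma_{jj}=1$. Let $\psi\in\Z\otimes\bigvee^{m-1}\Z$. Then $\S_m\psi=\frac1m\sum_{k=1}^m\sigma_{1k}\psi$. This formula, and the same one for the factors $2,\dots,m$, give
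$$
aa^*\psi=\eps\sum_{k=1}^m\sigma_{1k}\psi,\qquad
a^*Ta\,\psi=\eps\sum_{k=2}^m\sigma_{2k}T_{12}\psi=\eps\sum_{k=2}^mT_{1k}\psi .
$$
The first identity follows with $T=\sigma$. Now take $T=\tilde Q_s$, so that $T_{jk}=T_{kj}$. On $\bigvee^m\Z$ we have $Q_s^{Wick}=\eps^2\sum_{j\neq k}T_{jk}$. On $\Z\otimes\bigvee^{m-1}\Z$ it is the same sum restricted to $j,k\geq2$. Hence, on $\bigvee^m\Z$,
$$
a\,Q_s^{Wick}-Q_s^{Wick}a=2\eps^2\sum_{k=2}^mT_{1k}\,a=2\eps\,a^*Ta^2 .
$$
\fin

\begin{lem}\label{order}
Let $P$ be a scalar polynomial. The function $c:z\mapsto P(z)$ belongs to $\P(\Z)$, and $P(a)=c^{Wick}+\eps P'(a)$ for a scalar polynomial $P'$ that does not depend on $\eps$.
\end{lem}
\proof
We may assume that $P$ is a word. We use induction on the number of pairs formed by a letter $u$ and a letter $u^*$ somewhere to its right. If there is no such pair, rule (a) brings $P$ to the form $(u^*)^qTu^p$, and \eqref{normal} applies. Otherwise $P$ contains a block $uTu^*=(T\otimes1)uu^*$, where $T$ may be the identity. Replace this $uu^*$ by $u^*\sigma u$, with $\sigma$ acting on the last two factors $\Z$. The new word has one pair fewer. Its value at $z$ is unchanged by \eqref{zz}, and its value at $a$ differs from $P(a)$ by $\eps$ times a word, by Lemma~\ref{ccr}.
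\fin

\section{Proof of Thm.~\ref{main}}
Fix $\lambda>0$ and put $R=\sqrt{\lambda+1}$. Let $\H'$ be the range of $\Pi=1_{[0,\lambda+1]}(N)$. The restriction $\alpha$ of $a$ to $\H'$ is a field on $\H'$, with $\|\alpha\|\leq R$ and $\alpha^*=\Pi a^*$. On $\H'$ we have
$$
b(\alpha)=\Pi\,b^{Wick},\qquad X_s(\alpha)=X_s(a).
$$
Each letter $a^*$ raises $N$ by $\eps$. Hence every fixed polynomial satisfies $P(\alpha)\chi=P(a)\chi$ for small $\eps$, where $\chi=1_{[0,\lambda]}(N)$. Lemma~\ref{order}, together with rule (c) applied to $P'(\alpha)$, then gives for scalar $P$
\begin{equation}\label{cut}
\big\|\big(P(\alpha)-c^{Wick}\big)\chi\big\|=O(\eps),\qquad c(z)=P(z).
\end{equation}

\begin{definition}
A \emph{solution} is a strongly $C^1$ family $(u_s)_{s\in\rz}$ of fields on some Hilbert space such that
$$
i\partial_su_s=X_s(u_s)\qquad\text{and}\qquad\|u_s\|\leq R\qquad\text{for all }s .
$$
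\end{definition}

\begin{lem}\label{two}
The following families are solutions:\\
(i) $u_s=e^{isA}\F_s(z)$ on $\cz$, for $|z|\leq R$;\\
(ii) $u_s=V_s^*\alpha V_s$ on $\H'$, where $V_s=U^0_\eps(s)^*U_\eps(s)$, for any $\eps>0$.
\end{lem}
\proof
(i) The equation is \eqref{hartree} multiplied by $e^{itA}$ and differentiated. The norm is conserved because $\la u_s,X_s(u_s)\ra=2Q_s(u_s)$ is real.\\
(ii) The operator $Q^{Wick}$ is bounded on $\H'$. So the unitaries $V_s$ and $V_s^*$ are strongly $C^1$ there, and $i\eps\partial_sV_s=Q_s^{Wick}V_s$. By Lemma~\ref{ccr} and rule (b),
$$
i\partial_su_s=\eps^{-1}V_s^*\big(\alpha\,Q_s^{Wick}-Q_s^{Wick}\alpha\big)V_s=V_s^*X_s(\alpha)V_s=X_s(u_s).
$$
Finally $\|u_s\|=\|\alpha\|\leq R$.
\fin

\begin{lem}\label{euler}
For $t\in\rz$ and $0<\eta\leq1$ there is a polynomial $E$ such that $\|u_t-E(u_0)\|\leq\eta$ for every solution, on every Hilbert space.
\end{lem}
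\proof
Let $L=6\|\tilde Q\|(R+1)^3$. By (c), each $X_s$ is bounded by $L$ and is $L$-Lipschitz on the ball of radius $R+1$. Choose an integer $M\geq1$ such that $\tau=|t|/M$ satisfies $L\tau e^{L|t|}\leq\eta$, and put $t_k=kt/M$. Euler's scheme reads
$$
E_0(u)=u,\qquad E_{k+1}(u)=E_k(u)-i\int_{t_k}^{t_{k+1}}X_s\big(E_k(u)\big)\,ds .
$$
The integral equals $2E_k(u)^*T_kE_k(u)^2$, where the constant $T_k$ is the strong integral $\int_{t_k}^{t_{k+1}}\tilde Q_s\,ds$. So every $E_k$ is a polynomial.

Given a solution, let $e_k=\|u_{t_k}-E_k(u_0)\|$, so that $e_0=0$. For $s$ between $t_k$ and $t_{k+1}$ we have $\|u_s-u_{t_k}\|\leq L\tau$. If $e_k\leq1$, then $E_k(u_0)$ lies in the ball of radius $R+1$, and subtracting the scheme from the integrated equation gives
$$
e_{k+1}\leq e_k+L\tau\,(e_k+L\tau).
$$
By induction, $e_k+L\tau\leq(1+L\tau)^kL\tau\leq\eta\leq1$ for all $k\leq M$. Take $E=E_M$.
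\fin

\noindent{\bf Proof of Prop.~\ref{egorov}.}
By (c), the map $u\mapsto b_t(u)$ is Lipschitz on the ball of radius $R+1$, with a constant independent of the Hilbert space. Take $E$ from Lemma~\ref{euler} with $\eta$ small enough. Then the scalar polynomial $P(u)=b_t(E(u))$ satisfies
$$
\|b_t(u_t)-P(u_0)\|\leq\delta\qquad\text{for every solution.}
$$
Let $c(z)=P(z)$. For the solution (i) of Lemma~\ref{two}, this inequality reads $|b(\F_t(z))-c(z)|\leq\delta$. For the solution (ii), rule (b) gives $b_t(u_t)=V_t^*b_t(\alpha)V_t=\Pi\,U_\eps(t)^*b^{Wick}U_\eps(t)$ on $\H'$. Therefore
$$
\big\|\chi\big(U_\eps(t)^*b^{Wick}U_\eps(t)-P(\alpha)\big)\chi\big\|\leq\delta,
$$
and \eqref{cut} allows us to replace $P(\alpha)$ by $c^{Wick}$ up to an error $O(\eps)$.
\fin

\noindent{\bf Proof of Thm.~\ref{main}.}
For $\lambda'>\lambda$, $(H0)$ gives $\Tr[\rho_n1_{[\lambda',\infty)}(N)]\leq(\lambda/\lambda')^k$ for all $k$. Hence $\rho_n=\chi\rho_n\chi$. By \eqref{wick} we have $(|z|^{2k})^{Wick}\leq N^k$, so $(P)$ gives $\int|z|^{2k}d\mu\leq\lambda^k$ for all $k$. Hence $\mu$ is carried by the ball $|z|^2\leq\lambda$.

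Given $\delta>0$, take $c$ from Prop.~\ref{egorov}. Then
$$
\limsup_{n\to\infty}\Big|\Tr\big[\rho_nU_{\eps_n}(t)^*b^{Wick}U_{\eps_n}(t)\big]-\int_\Z b\circ\F_t\,d\mu\Big|
\leq2\delta+\limsup_{n\to\infty}\Big|\Tr[\rho_n\,c^{Wick}]-\int_\Z c\,d\mu\Big| .
$$
The last term vanishes by $(P)$, and $\delta$ is arbitrary.
\fin

\section{Examples}
\underline{\sf\bf Model:}

\noindent
Take $\Z=L^2(\rz^d)$, and let $\tilde Q$ be the multiplication by $\frac12v(x-y)$ with $v$ real, even and bounded. Any self-adjoint $A$ is allowed, whether non relativistic or semi-relativistic. Informally, a field is a family of operators $u(x)$ such that $\int u(x)^*u(x)\,dx$ is bounded, and
$$
X_0(u)(x)=\int v(x-y)\,u(y)^*u(y)\,u(x)\,dy
$$
is the Hartree nonlinearity with its factors in a fixed order.

\bigskip
\noindent
\underline{\sf\bf States:}

\noindent
1) Let $|z|=1$, $\eps_n=1/n$ and $\rho_n=|z^{\otimes n}\ra\la z^{\otimes n}|$. By \eqref{wick}, $(H0)$ and $(P)$ hold with $\lambda=1$ and $\mu=\frac1{2\pi}\int_0^{2\pi}\delta_{e^{i\theta}z}\,d\theta$. Theorem~\ref{main} then gives propagation of chaos.

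\medskip
\noindent
2) The coherent state $\Psi=e^{-|z|^2/2\eps}\oplus_m(\eps^mm!)^{-1/2}z^{\otimes m}$, $z\neq0$, satisfies $a\Psi=z\otimes\Psi$. So $(P)$ holds with $\mu=\delta_z$. Since $N$ is unbounded in this state, $(H0)$ holds only in the weaker form
$$
\limsup_{n\to\infty}\Tr[\rho_nN^k]\leq\lambda^k\qquad\text{for all }k .
$$
This form also suffices for Thm.~\ref{main}. Indeed $\mu$ is still carried by $|z|^2\leq\lambda$. Apply Prop.~\ref{egorov} with $\lambda+1$ in place of $\lambda$, so that the cutoff is $\Pi$, and let $B=U_\eps(t)^*b^{Wick}U_\eps(t)-c^{Wick}$. By \eqref{wick}, $B(1+N)^{-j}$ and $B^*(1+N)^{-j}$ are bounded uniformly in $\eps\leq1$ for some $j$. The Cauchy--Schwarz inequality gives, with $C$ independent of $k$,
$$
\limsup_{n\to\infty}\big|\Tr[\rho_n(B-\Pi B\Pi)]\big|^2\leq C\limsup_{n\to\infty}\Tr\big[\rho_n(1+N)^{2j}(1-\Pi)\big]\leq C(1+\lambda)^{2j}\Big(\frac\lambda{\lambda+1}\Big)^k .
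$$
The right-hand side tends to $0$ as $k\to\infty$, and the proof ends as before.

\end{document}
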